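\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem{obs}{Observation}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf Exact prediction of deterministic functions\\ using ample experimental designs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a Gaussian process with separable covariance is observed on a sparse grid, its predictor and likelihood can be assembled from small one dimensional covariance matrices. Existing results of this kind require nested component designs. This article removes that requirement and determines all designs for which the formulas hold. The inverse covariance matrix is a signed sum of lattice inverses, and the determinant is a product over axis-parallel lines, if and only if the design is \emph{ample}. This means that no two-level lattice meets the design in a nonempty proper subset closed under foldover. For any other design, both formulas fail for almost every separable covariance. We bound the cost of the formulas on every ample design. For a subclass that includes composite grids and grids under monotone constraints, the predictor weights need only two multiply-adds per collinear pair of design points. With three or more ordered inputs, such designs give a consistent predictor while composite grids cannot. For arbitrary designs, the determinant formula is an upper bound when all but one of the inputs have at most three levels, and this is false with four levels.
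\end{abstract}

\section{Predicting from structured experiments}

A slow computer code is usually studied by running it at chosen inputs and replacing it with a Gaussian process predictor (Sacks et al., 1989). Building that predictor has its own cost, which is cubic in the number of runs when done directly. Plumlee (2014) showed that this cost can be avoided, with no approximation, if the runs form a sparse grid. Here we ask which other arrangements of runs share that advantage.

\subsection{The Gaussian process predictor}

We model the output $y(\cdot)$ as a realization of $Y\sim GP(\mu,C)$, with inputs $x=(x^{(1)},\ldots,x^{(d)})$ and separable covariance $C(x,z)=\prod_{i=1}^d C_i(x^{(i)},z^{(i)})$. A \emph{design} $\X$ is a set of $N\ge1$ distinct inputs. Let $\Sigma$ be the covariance matrix of the observations, and let $\sigma(x_0)$ hold their covariances with $Y(x_0)$. The predictor is
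\[
\hat y(x_0)=\mu(x_0)+\sigma(x_0)^\T w,\qquad w=\Sigma^{-1}r,\qquad r=(y(x)-\mu(x))_{x\in\X}.
\]
Its variance is $C(x_0,x_0)-\sigma(x_0)^\T\Sigma^{-1}\sigma(x_0)$. The likelihood also involves the determinant $|\Sigma|$.

The values that input $i$ takes on $\X$ are its \emph{levels}, and they form a set $A_i$. Let $K_i$ be the matrix of $C_i$ on $A_i$, assumed positive definite, and write $K_i[T]$ for its principal submatrix on $T\subseteq A_i$. Then $\Sigma$ is a principal submatrix of $K_1\otimes\cdots\otimes K_d$. The phrase ``for every separable covariance'' will mean for all positive definite $K_1,\ldots,K_d$.

\subsection{Focus of the paper}

Plumlee (2014) proved two theorems for sparse grids, one for the predictor and one for the determinant. We extend both to the largest possible class of designs. Section~\ref{sec:back} reviews the designs covered so far, and Section~\ref{sec:ample} defines the larger class. The results then come in three parts.
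\begin{itemize}
\item Section~\ref{sec:pred} shows that the prediction formula holds exactly on the ample designs (Theorem~\ref{thm:main}), and gives two algorithms with operation counts.
\item Section~\ref{sec:lik} shows that the determinant formula holds on the same designs and no others (Theorem~\ref{thm:det}). It also examines whether the formula bounds the determinant of a general design.
\item Section~\ref{sec:comp} gives an input region on which the new designs succeed and all the earlier ones fail.
\end{itemize}
Section~\ref{sec:disc} discusses what remains open. The theorems are proved in the appendices.

\section{Lattice, sparse grid and composite grid designs}\label{sec:back}

\subsection{Lattices: Simple formulas but rigid sizes}

A \emph{lattice} is a product $B=B_1\times\cdots\times B_d$ of nonempty finite sets. Its covariance matrix is $\Sigma_B=\bigotimes_iK_i[B_i]$, so
\begin{equation}\label{eq:lattice}
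\Sigma_B^{-1}=\bigotimes_{i=1}^dK_i[B_i]^{-1},\qquad \log|\Sigma_B|=\sum_{i=1}^d\frac{\#B}{\#B_i}\log|K_i[B_i]|.
\end{equation}
For $B\subseteq\X$ we pad $\Sigma_B^{-1}$ with zeros to make it $N\times N$. A single lattice is too large for most high dimensional problems, so practical designs combine many small ones.

\subsection{Sparse and composite grids: Flexible sizes but nested components}

Fix strictly nested component designs $\X_{i,1}\subset\X_{i,2}\subset\cdots$ and put $B(\vec j)=\prod_i\X_{i,j_i}$. The sparse grid of level $\eta$ is the union of the $B(\vec j)$ with $|\vec j|=\sum_ij_i\le\eta$. Theorem~2 of Plumlee (2014) says that the rule of Smolyak (1963), in the form given by Wasilkowski and Wo\'zniakowski (1995), is the exact predictor there. Equivalently,
\begin{equation}\label{eq:plumlee}
\Sigma^{-1}=\sum_{|\vec j|\le\eta}(-1)^{\eta-|\vec j|}\binom{d-1}{\eta-|\vec j|}\Sigma_{B(\vec j)}^{-1}.
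\end{equation}
Theorem~1 of that paper expresses $|\Sigma|$ through the determinants of the component designs.

Plumlee et al.\ (2021) extended exact inference to \emph{composite grids}, where $\vec j$ ranges over any finite downward closed set. Griebel et al.\ (2025) treat sparse grids on products of general domains. On a downward closed design, the triangular factorizations of Holzm\"uller and Pfl\"uger (2021) give $w$ in $O(N\sum_i\#A_i)$ operations; see H{\o}jlund et al.\ (2026, Theorem~4.2). Composite grids are the widest class for which we know of such results with general separable covariances.

All of this work uses one nested sequence for each input. The projections onto the lattices $B(\vec j)$ then commute, which is the usual reason for a combination formula to be exact (Hegland et al., 2007). Nesting also forces the design to have a \emph{base point} $p$: replacing any coordinate of a design point by the same coordinate of $p$ gives another design point. The designs below need neither commuting projections nor a base point.

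\section{Ample designs}\label{sec:ample}

A \emph{section} of $\X$ is its intersection with a lattice. Call a lattice $G$ \emph{two-level} if every factor has at most two elements. The \emph{foldover} of $G$ switches the level in every factor of size two. A \emph{folded fraction} of $G$ is a nonempty proper subset of $G$ that the foldover maps onto itself. The simplest example is a diagonal of a $2\times2$ lattice.

\begin{defin}
A design $\X$ is \emph{ample} if there is no two-level lattice $G$ for which $\X\cap G$ is a folded fraction of $G$.
\end{defin}

This notion comes from combinatorics. For two-level designs it is the lopsidedness of Lawrence (1983), to whom the foldover test is due. Chepoi and Maat (2026) developed the theory for any number of levels, including recognition in polynomial time. Our definition is equivalent to theirs (Appendix~\ref{app:euler}). Our contribution is its connection with covariance matrices.

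When $d=2$, ampleness says that the rows of the design are nested, so the ample designs are the composite grids. New designs appear when $d\ge3$. The following family is useful for constrained inputs.

\begin{prop}\label{prop:mono}
Order the levels of each input, and let $D$ be a downward closed subset of a lattice. Let $g_1,\ldots,g_d$ be nondecreasing in each argument, with $g_1$ constant. If nonempty, the design
\begin{equation}\label{eq:mono}
\{x\in D:\ x^{(i)}\ge g_i(x^{(1)},\ldots,x^{(i-1)})\text{ for all }i\}
\end{equation}
is ample.
\end{prop}

Composite grids are the case with no active constraints. Another case is the \emph{ordered design}
\[
\mathcal O_{n,d}=\{x\in\{1,\ldots,n\}^d:\ x^{(1)}\le\cdots\le x^{(d)}\}.
\]
Already $\mathcal O_{2,3}=\{111,112,122,222\}$ has no base point. The design $\mathcal O_{3,3}$ has maximal lattices $\{1\}\times\{1,2\}\times\{2,3\}$ and $\{1,2\}\times\{2,3\}\times\{3\}$, whose second factors are not nested.

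We use four measures of size:
\begin{itemize}
\item $n=\max_i\#A_i$.
\item $q$ is the largest number of factors of size at least two in a lattice contained in $\X$.
\item $E$ is the number of unordered pairs of design points that differ in exactly one coordinate.
\item $M$ is the number of ordered pairs $(x,z)$ of design points with $[x,z]\subseteq\X$, where $[x,z]=\prod_i\{x^{(i)},z^{(i)}\}$.
\end{itemize}

\section{Fast prediction with ample designs}\label{sec:pred}

\subsection{The exact range of the prediction formula}

Let $\dim B=\sum_i(\#B_i-1)$. For a lattice $B\subseteq\X$ define
\begin{equation}\label{eq:a}
a(B)=\sum_{B\subseteq B'\subseteq\X}(-1)^{\dim B'-\dim B}.
\end{equation}
Here and below, sums over $B$ or $B'$ range over lattices. These integers depend only on the design.

\begin{thm}\label{thm:main}
For any design $\X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\X$ is ample.
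\item[(b)] For every separable covariance,
\begin{equation}\label{eq:inverse}
\Sigma^{-1}=\sum_{B\subseteq\X}a(B)\bigotimes_{i=1}^dK_i[B_i]^{-1}.
\end{equation}
\item[(c)] For every separable covariance, $(\Sigma^{-1})_{xz}=0$ whenever $[x,z]\not\subseteq\X$.
\end{enumerate}
If $\X$ is not ample, the identities in (b) and (c) fail for Lebesgue almost every $(K_1,\ldots,K_d)$.
\end{thm}

Any sum of matrices, each supported on a lattice inside $\X$, has the zeros listed in (c). So on a design that is not ample, no change of the coefficients or of the one dimensional matrices can repair (\ref{eq:inverse}). The failure also occurs for the Gaussian covariance $C_i(s,t)=e^{-\theta_i(s-t)^2}$. With any fixed $\theta_i>0$, it occurs for almost every choice of numerical values for the levels.

On a sparse grid, (\ref{eq:inverse}) is (\ref{eq:plumlee}). Indeed, by M\"obius inversion, the $a(B)$ are the unique numbers with $\sum_{B\supseteq B'}a(B)=1$ for every lattice $B'\subseteq\X$. If $B(\vec j')$ is the smallest of the $B(\vec j)$ containing $B'$, the corresponding sum of coefficients in (\ref{eq:plumlee}) is the coefficient of $u^{\eta-|\vec j'|}$ in $(1-u)^{d-1}(1-u)^{-d}$, which is one.

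The predictive variance on an ample design follows at once:
\[
C(x_0,x_0)-\sum_{B\subseteq\X}a(B)\prod_{i=1}^d c_{i,B_i}^\T K_i[B_i]^{-1}c_{i,B_i},\qquad c_{i,T}=\big(C_i(x_0^{(i)},t)\big)_{t\in T}.
\]

\subsection{Computation on any ample design}

\begin{alg}\label{alg:one}
Start from $w=0$. For each $B$ with $a(B)\ne0$, add $a(B)\big(\bigotimes_iK_i[B_i]^{-1}\big)r_B$ to the subvector $w_B$.
\end{alg}

A design can contain exponentially many lattices, but few of them have nonzero coefficients.

\begin{thm}\label{thm:cost}
If $\X$ is ample, then
\[
\sum_B|a(B)|\le2^qN,\qquad \sum_B|a(B)|\,\#B\le M\le(2n-1)^qN,\qquad E\le q(n-1)N.
\]
\end{thm}

Rescale each $K_i$ to have unit diagonal, so that factors of size one need no work. Given the coefficients and the one dimensional inverses, Algorithm~\ref{alg:one} then takes at most $(qn+1)M$ multiply-adds. The inverses take $O(qn^2M)$ operations. By Theorem~\ref{thm:main}(c), $M$ is the number of entries of $\Sigma^{-1}$ that are allowed to be nonzero. For bounded $n$ and $q$ the cost is linear in $N$, whatever the dimension. These counts exclude tabulating $a(B)$, which is done once per design.

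\subsection{Faster computation on splittable designs}

For a level $s$ of input $i$, let $x_{i\to s}$ be $x$ with its $i$th coordinate replaced by $s$.

\begin{defin}
A single point is \emph{splittable}. A larger design $Z$ is splittable if, for some input $i$ and level $s$, the sets $Z'=\{x\in Z:x^{(i)}=s\}$ and $Z''=Z\setminus Z'$ are nonempty and splittable, and $x_{i\to s}\in Z'$ for every $x\in Z''$.
\end{defin}

This is the analogue for designs of the vertex splittable ideals of Moradi and Khosh-Ahang (2016). The next algorithm carries triangular sweeps over to these designs by letting the order of the levels vary from one part of the design to another.

\begin{alg}\label{alg:two}
To compute $w=\Sigma^{-1}r$ on a splittable design $Z$ with given splits:
\begin{enumerate}
\item If $Z=\{x\}$, return $r_x/\prod_iK_i(x^{(i)},x^{(i)})$.
\item Otherwise take the split $(i,s)$. For the levels $t,t'$ of input $i$ in $Z''$, set $\beta_t=K_i(t,s)/K_i(s,s)$ and $K_i''(t,t')=K_i(t,t')-\beta_tK_i(s,t')$.
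\item For each $x\in Z''$, subtract $\beta_{x^{(i)}}r_{x_{i\to s}}$ from $r_x$.
\item Obtain $w$ on $Z'$ and on $Z''$ by recursion, using $K_i''$ in place of $K_i$ on $Z''$.
\item For each $x\in Z''$, subtract $\beta_{x^{(i)}}w_x$ from $w_{x_{i\to s}}$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:split}
Every design of the form (\ref{eq:mono}) is splittable, and every splittable design is ample. After $O(nE+dN)$ operations that do not involve the data, Algorithm~\ref{alg:two} computes $w$ with at most $2E\le2q(n-1)N$ multiply-adds and $N$ divisions.
\end{thm}

\begin{obs}
The design $\mathcal O_{n,d}$ has $N=\binom{n+d-1}{d}$ and $E=d\binom{n+d-1}{d+1}$. For $d=10$ and $n=12$, there are $352{,}716$ runs, and steps 3 and 5 use about $7\times10^6$ multiply-adds. A dense Cholesky factorization would use about $7\times10^{15}$.
\end{obs}

\section{Fast likelihood evaluation with unknown parameters}\label{sec:lik}

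Suppose that the mean is a linear combination of $p$ known functions and that the covariance has unknown parameters. For given correlation parameters, the maximum likelihood estimates of the mean coefficients and the variance require $\Sigma^{-1}$ to be applied to $p+1$ vectors. Either algorithm does this. The remaining ingredient of the likelihood is $\log|\Sigma|$.

\subsection{The exact range of the determinant formula}

A \emph{line} of $\X$ in direction $i$ is a maximal set of design points that agree in all coordinates other than the $i$th. A line may be a single point. If the line $\ell$ has direction $i$ and uses the levels $T\subseteq A_i$, write $S_\ell=K_i[T]$.

\begin{thm}\label{thm:det}
For any design $\X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\X$ is ample.
\item[(b)] For every separable covariance,
\begin{equation}\label{eq:det}
\log|\Sigma|=\sum_{i=1}^d\ \sum_{\ell\text{ in direction }i}\log|S_\ell|.
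\end{equation}
\item[(c)] There are functions $f_i$ with $\log|\Sigma|=\sum_if_i(K_i)$ for every separable covariance.
\end{enumerate}
If $\X$ is not ample, (\ref{eq:det}) fails for almost every $(K_1,\ldots,K_d)$.
\end{thm}

Evaluating (\ref{eq:det}) takes $O(nE+dN)$ operations. On a sparse grid it is Theorem~1 of Plumlee (2014), with the sum over $j_i$ telescoped. For two-level designs $\Sigma$ is a Varchenko matrix (Varchenko, 1993), and in that case (a)$\Rightarrow$(b) follows from the factorization of Hochst\"attler et al.\ (2022).

\subsection{Designs that are not ample}

One may hope that the right side of (\ref{eq:det}) is an upper bound for every design. Take $d=2$, let each $K_i$ be the identity plus $t$ times the all-ones matrix, and let $t\to\infty$. The bound then becomes Ehrenborg's conjecture on spanning trees of bipartite graphs, proved by Ho (2026). For general covariances the answer depends on the number of levels.

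\begin{thm}\label{thm:ineq}
If all but at most one of the inputs have at most three levels, then
\begin{equation}\label{eq:ineq}
\log|\Sigma|\le\sum_\ell\log|S_\ell|
\end{equation}
for every design and every separable covariance. There is a ten-point design in two inputs, with four and five levels, and a separable covariance for which (\ref{eq:ineq}) is false.
\end{thm}

\section{Prediction performance with ordered inputs}\label{sec:comp}

Some codes can be run only when their inputs are ordered, for example the radii of concentric layers. Let $\mathcal R=\{x:0\le x^{(1)}\le\cdots\le x^{(d)}\le1\}$, and rescale $\mathcal O_{n,d}$ to have $n$ equally spaced levels from $0$ to $1$.

\begin{prop}
Let $d\ge3$ and let each $C_i$ be a Mat\'ern covariance. There is $c>0$ such that every composite grid contained in $\mathcal R$, of any size, has predictive variance at least $c$ somewhere in $\mathcal R$. For $\mathcal O_{n,d}$, the largest predictive variance over $\mathcal R$ tends to zero as $n\to\infty$.
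\end{prop}

\begin{proof}
Let $p$ be a base point of the composite grid. Replacing the second coordinate of a design point $x$ by $p^{(2)}$ shows that $x^{(1)}\le p^{(2)}\le x^{(3)}$. Hence either all design points have $x^{(1)}\le1/2$, or all have $x^{(3)}\ge1/2$.

In the first case, fix a smooth $h_1$ with compact support in $(1/2,\infty)$ and $h_1(1)=1$. Put $h(x)=h_1(x^{(1)})\prod_{i\ge2}C_i(x^{(i)},1)$. The reproducing kernel Hilbert space of $C_1$ is a Sobolev space, so $h$ has finite norm in the space of $C$. Since $h$ vanishes on the design, the variance at $(1,\ldots,1)$ is at least $h(1,\ldots,1)^2/\|h\|^2$. The second case is symmetric, using the third input and the origin.

Rounding every coordinate down to a level preserves order. So each point of $\mathcal R$ is within $1/(n-1)$ of a point of $\mathcal O_{n,d}$ in every coordinate, and uniform continuity of $C$ gives the last claim.
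\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:det} identify the designs on which the sparse grid formulas hold for all separable covariances. They do not rule out fast methods of other kinds. A special covariance can also admit further designs. For example, $\{11,21,22,32\}$ is not ample, but under an exponential covariance its observations form a Markov chain and both formulas hold.

The class of covariances cannot be enlarged either, apart from rescaling the process. Suppose that $C$ has positive correlations on a product domain, and that $\Sigma^{-1}=\sum_Ba(B)\Sigma_B^{-1}$ on every ample design. A path that changes each coordinate at most once is splittable, and on it this matrix is tridiagonal. Correlations therefore multiply along such paths. Take an axis-parallel rectangle whose opposite sides have correlations $\rho,\rho'$ and $\kappa,\kappa'$. Its two diagonals give $\rho\kappa'=\rho'\kappa$ and $\rho\kappa=\rho'\kappa'$, so $\rho=\rho'$. Thus the correlation across a step in one input does not depend on the other inputs, and the correlation function is separable. This is in essence the Markov characterization of O'Hagan (1998).

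One computational question is left open. We have not shown that $O(qnN)$ operations suffice on every ample design. Algorithm~\ref{alg:two} does not cover them all. The side lines of a regular pentagon cut the plane into sixteen regions, whose sign vectors form an ample design in five two-level inputs (Lawrence, 1983). This design is not splittable, because each line has regions on both sides that do not border it. For such designs, the bound that follows from Theorem~\ref{thm:cost} is the best we have.

\appendix
\section*{Appendices}

Levels of different inputs are treated as distinct objects. For a design $Z$ and a set $V$ of levels, $Z-V$ is the section consisting of the points that use no level in $V$. For a set $T$ of levels, let $\chi_T(Z)$ be the sum of $(-1)^{\dim B}$ over the lattices $B\subseteq Z$ that use every level in $T$. The \emph{Euler characteristic} is $\chi=\chi_\emptyset$. It is multiplicative over Cartesian products, equals one on a lattice, and equals zero on the empty set.

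\section{Euler characteristics of sections}\label{app:euler}

\begin{lem}\label{lem:ie}
If $T\ne\emptyset$ and $\chi(Z-V)=1$ for every nonempty $V\subseteq T$, then $\chi_T(Z)=\chi(Z)-1$.
\end{lem}

\begin{proof}
Inclusion--exclusion gives $\chi_T(Z)=\sum_{V\subseteq T}(-1)^{\#V}\chi(Z-V)$. The terms with $V\neq\emptyset$ sum to $-1$.
\end{proof}

\begin{lem}\label{lem:euler}
A design is ample if and only if every nonempty section has $\chi=1$. If it is not ample, a smallest nonempty section with $\chi\ne1$ is a folded fraction.
\end{lem}

Chepoi and Maat (2026, Theorem~5) prove the first statement for their definition of ampleness, so the two definitions agree. We give a direct proof.

\begin{proof}
Let $Z$ be a folded fraction of $G$. The foldover permutes the lattices in $Z$ and preserves their dimensions. It fixes none of them, since the only lattice that it fixes is $G$. Thus $\chi(Z)$ is even, and in particular is not one.

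Conversely, let $Z$ be a smallest nonempty section of $\X$ with $\chi(Z)\ne1$. Let $G$ be the smallest lattice containing $Z$, so that $Z=\X\cap G$ and $Z\ne G$. The set $I=\{i:\#G_i\ge2\}$ is nonempty.

Fix $x\in Z$, and let $T$ consist of the levels of $G$ that $x$ does not use. For nonempty $V\subseteq T$, the section $Z-V$ contains $x$ and is smaller than $Z$, so it has $\chi=1$. By Lemma~\ref{lem:ie}, $\chi_T(Z)\ne0$. Some lattice in $Z$ therefore uses all of $T$, and we conclude:
\begin{equation}\label{eq:closed}
\text{if $x\in Z$ and $z\in G$ differ in every coordinate of $I$, then $z\in Z$.}
\end{equation}

Suppose that $\#G_i\ge3$ for some $i$. Given two points of $G$ that differ only in coordinate $i$, there is a third point that differs from both in every coordinate of $I$. By (\ref{eq:closed}), if one of the two lies in $Z$ then so does the other. Hence $Z$ is the product of $G_i$ with a design in the other inputs. Fixing input $i$ at one level then gives a smaller section with the same $\chi$, a contradiction. So $G$ is two-level, and (\ref{eq:closed}) says that $Z$ is closed under foldover.
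\end{proof}

\section{Proof that the formulas hold on ample designs}

\subsection*{Theorem~\ref{thm:main}, (a)$\Rightarrow$(b)$\Rightarrow$(c)}

Let $\Omega$ be the right side of (\ref{eq:inverse}). For $T\subseteq A_i$, $t\in T$ and $s\in A_i$, let $p_{i,T}(t,s)$ be the weight on $t$ when level $s$ is predicted from $T$. That is, it is entry $t$ of $K_i[T]^{-1}(K_i(u,s))_{u\in T}$. If $s\in T$, this weight is one for $t=s$ and zero otherwise. For $z,x\in\X$, (\ref{eq:lattice}) gives
\[
(\Omega\Sigma)_{zx}=\sum_{B\ni z}a(B)\prod_{i=1}^dp_{i,B_i}(z^{(i)},x^{(i)}).
\]
Let $U=\{i:z^{(i)}\ne x^{(i)}\}$. A factor with $i\notin U$ equals one. A factor with $i\in U$ vanishes if $x^{(i)}\in B_i$. Grouping the terms by $T=(T_i)_{i\in U}=(B_i)_{i\in U}$ gives
\[
(\Omega\Sigma)_{zx}=\sum_Tc(T)\prod_{i\in U}p_{i,T_i}(z^{(i)},x^{(i)}).
\]
Here $z^{(i)}\in T_i$ and $x^{(i)}\notin T_i$ for $i\in U$. The number $c(T)$ is the sum of $a(B)$ over the lattices $B\subseteq\X$ with $B_i=T_i$ for $i\in U$ and $x^{(i)}\in B_i$ for $i\notin U$.

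Substitute (\ref{eq:a}) into $c(T)$ and sum over $B$ first. For $i\notin U$, the sum
\[
\sum_{B_i:\ x^{(i)}\in B_i\subseteq B_i'}(-1)^{\#B_i'-\#B_i}
\]
is one if $B_i'=\{x^{(i)}\}$ and zero otherwise. If $U=\emptyset$, only $B'=\{x\}$ survives, and $(\Omega\Sigma)_{xx}=1$.

If $U\ne\emptyset$, we obtain $c(T)=\pm\chi_T(Z)$, where $Z$ is the section of design points that agree with $x$ outside $U$. For every $V\subseteq T$, including $V=\emptyset$, the section $Z-V$ contains $x$. It therefore has $\chi=1$ by Lemma~\ref{lem:euler}, and Lemma~\ref{lem:ie} gives $c(T)=0$. Hence $\Omega\Sigma$ is the identity, which proves (b).

Statement (c) follows, because $x,z\in B\subseteq\X$ implies $[x,z]\subseteq\X$. \qed

\subsection*{Theorem~\ref{thm:det}, (a)$\Rightarrow$(b)$\Rightarrow$(c)}

Move each $K_i$ along the segment from the identity to its given value, and let a dot denote the derivative. By (\ref{eq:inverse}),
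\[
\tr(\Sigma^{-1}\dot\Sigma)=\sum_Ba(B)\tr(\Sigma_B^{-1}\dot\Sigma_B).
\]
Integration gives $\log|\Sigma|=\sum_Ba(B)\log|\Sigma_B|$. By (\ref{eq:lattice}), this has the form $\sum_if_i(K_i)$, with each $f_i$ vanishing at the identity. To identify $f_i$, set all the other matrices equal to the identity. Then $\Sigma$ is block diagonal, with one block $S_\ell$ for each line in direction $i$. This proves (b), and (c) is immediate from (b). \qed

\section{Proof that the formulas fail on all other designs}

Suppose that $\X$ is not ample. Let $Z=\X\cap G$ be a smallest nonempty section with $\chi(Z)\ne1$. By Lemma~\ref{lem:euler}, we may take $G$ to be two-level with $Z$ a folded fraction of it. Put $I=\{i:\#G_i=2\}$. Let each $K_i$ be the identity, except that for $i\in I$ the two levels of $G_i$ have correlation $\rho_i\in(0,1)$.

Since $\emptyset\ne Z\ne G$, some point of $Z$ leaves $Z$ when a single coordinate is switched. Renumber the inputs so that this is coordinate $d$, and write $G_d=\{s,t\}$. The point is $z=(z',s)$, and $(z',t)\notin\X$. Let $x=(x',t)\in Z$ be the foldover of $z$.

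Define $\X_s=\{u:(u,s)\in\X\}$, and define $\X_t$ and $Z_s$ in the same way. Let $Y'$ be a centered Gaussian field on the first $d-1$ inputs with covariance $\bigotimes_{i<d}K_i$. Let $\lambda$ be the weight on $z'$ in the best linear predictor of $Y'(x')$ from $Y'(\X_s)$.

\medskip\noindent\emph{Step 1: $\lambda\ne0$.}
The variables on $\X_s\setminus Z_s$ are uncorrelated with those on $Z_s\cup\{x'\}$, so we may predict from $Z_s$ alone. By the minimality of $Z$ and Lemma~\ref{lem:euler}, $Z_s$ is ample. Formula (\ref{eq:inverse}), with the coefficients of the design $Z_s$, gives
\[
\lambda=\sum_{z'\in B\subseteq Z_s}a(B)\prod_{i<d}p_{i,B_i}(z^{(i)},x^{(i)}).
\]
If $B$ has a factor of size two, that factor contains $x^{(i)}\ne z^{(i)}$ and the term vanishes. Therefore $\lambda=a(\{z'\})\prod_{i\in I\setminus\{d\}}\rho_i$.

Since $(z',t)\notin Z$, the lattices in $Z$ that contain $z$ are the sets $B\times\{s\}$ with $z'\in B\subseteq Z_s$. Hence $a(\{z'\})=\chi_T(Z)$, where $T$ consists of the levels of $z$ in the coordinates of $I$. For nonempty $V\subseteq T$, the section $Z-V$ contains $x$ but not $z$, so it has $\chi=1$. Lemma~\ref{lem:ie} gives $a(\{z'\})=\chi(Z)-1\ne0$.

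\medskip\noindent\emph{Step 2: Theorem~\ref{thm:main}(c) would force $\lambda=0$.}
The points with last coordinate $s$ or $t$ form a diagonal block of $\Sigma$. Partition the inverse of this block, by the last coordinate, into $Q_{ss},Q_{st},Q_{ts},Q_{tt}$. The regression of the observations at level $t$ on those at level $s$ has coefficient matrix $-Q_{tt}^{-1}Q_{ts}$. Its $(x,z)$ entry is $\rho_d\lambda$.

For every design point $v$ at level $t$, the lattice $[v,z]$ contains $(z',t)\notin\X$. So (c) makes column $z$ of $Q_{ts}$ vanish, and then $\lambda=0$.

\medskip\noindent\emph{Step 3: Theorem~\ref{thm:det}(c) would force $\lambda=0$.}
Let $P_s$, $P_t$ and $P$ be the orthogonal projections onto the spans of $Y'(\X_s)$, $Y'(\X_t)$ and $Y'(\X_s\cap\X_t)$. Taking a Schur complement gives
\[
\log|\Sigma|-\log|\Sigma|\big|_{\rho_d=0}=-\rho_d^2\tr(P_sP_t)+O(\rho_d^4).
\]
Under (c), the left side does not depend on the other $\rho_i$. Setting those to zero shows that $\tr(P_sP_t)=\#(\X_s\cap\X_t)=\tr P$.

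On the other hand, $P_s-P$ and $P_t-P$ are orthogonal projections and $P_sP_t=P+(P_s-P)(P_t-P)$. In the Frobenius norm,
\[
\tr(P_sP_t)=\tr P+\|(P_s-P)(P_t-P)\|^2.
\]
Hence $P_sP_t=P$. Because $x'\in\X_t$, we get $P_sY'(x')=PY'(x')$. This predictor does not use $z'$, since $z'\notin\X_t$. So $\lambda=0$.

\medskip
These steps prove (c)$\Rightarrow$(a) in both theorems. They also show that a zero required by Theorem~\ref{thm:main}(c), and the identity (\ref{eq:det}), each fail for some choice of the $\rho_i$. Each of these statements is a polynomial equation in the entries of the $K_i$. A nonzero polynomial is nonzero almost everywhere, which gives the almost everywhere claims.

Finally, our matrices $K_i$ are limits of Gaussian covariance matrices: keep the two levels of $G_i$ at a suitable distance and move all other levels far apart. For the Gaussian covariance, each of the polynomials is therefore a real analytic function of the numerical levels that is not identically zero. It vanishes only on a null set. \qed

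\section{Proof of Theorem~\ref{thm:cost}}

The idea is to compare $\X$ with a downward closed set of the same size. The algebraic device is polarization of a monomial ideal, as studied by Almousa et al.\ (2019). The equality of lattice counts in Step~1 also follows from the push down operations of Chepoi and Maat (2026).

Let $\Gamma$ be the family of sets $V$ of levels with $\X-V\ne\emptyset$. By Lemma~\ref{lem:euler}, $\chi(\X-V)$ is the indicator of $V\in\Gamma$. With one variable $\tau_v$ for each level $v$, it follows that
\begin{equation}\label{eq:F}
F(\tau):=\sum_{V\in\Gamma}\prod_{v\in V}\tau_v\prod_{v\notin V}(1-\tau_v)=\sum_{B\subseteq\X}(-1)^{\dim B}\prod_{v\text{ used by }B}(1-\tau_v).
\end{equation}
So the product of the $\tau_v$ over the levels of a lattice $B\subseteq\X$ has coefficient $(-1)^da(B)$ in $F$.

\medskip\noindent\emph{Step 1: counting lattices.}
Substitute $\tau_v=\omega_i$ for all $v\in A_i$. Then $F=H(\omega)\prod_i(1-\omega_i)$, where
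\[
H(\omega)=\sum_{B\subseteq\X}\prod_i(\omega_i-1)^{\#B_i-1}.
\]
Let $J\subset\mathbb R[\omega]$ be the ideal generated by the monomials $\prod_i\omega_i^{\#(V\cap A_i)}$ with $V\notin\Gamma$. Let $\Lambda$ be the set of exponents of the monomials outside $J$. It is finite, because $A_i\notin\Gamma$.

The first sum in (\ref{eq:F}) would equal one if it were taken over all $V$. Hence $F\equiv1$ modulo $J$, and so $H\equiv\prod_i(1-\omega_i)^{-1}\equiv\sum_{k\in\Lambda}\omega^k$. Every monomial of $H$ divides $\prod_i\omega_i^{\#B_i-1}$ for some $B\subseteq\X$. That monomial is outside $J$, since deleting fewer than $\#B_i$ levels of each input leaves a point of $B$. Thus $H=\sum_{k\in\Lambda}\omega^k$ exactly, or equivalently
\[
\sum_{B\subseteq\X}\prod_iu_i^{\#B_i-1}=\sum_{k\in\Lambda}\prod_i(1+u_i)^{k_i}.
\]
Comparing coefficients shows that $\#\Lambda=N$ and $E=\sum_{k\in\Lambda}\sum_ik_i$. It also shows that each $k\in\Lambda$ has at most $q$ nonzero entries, none larger than $n-1$. A two-level lattice $B$ equals $[x,z]$ for exactly $2^{\dim B}$ ordered pairs, so $M=\sum_{k\in\Lambda}\prod_i(1+2k_i)$. The stated bounds on $E$ and $M$ follow.

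\medskip\noindent\emph{Step 2: bounding the coefficients.}
Let $R$ be $\mathbb R[\tau]$ modulo the monomials $\prod_{v\in V}\tau_v$ with $V\notin\Gamma$. We use three standard facts. The first is from Stanley (1978). The other two can be found in Miller and Sturmfels (2005).
\begin{enumerate}
\item[(i)] Linear forms $\theta_1,\ldots,\theta_m$ are a regular sequence on a standard graded algebra if and only if passing to the quotient multiplies the Hilbert series, in the variable $u$, by $(1-u)^m$.
\item[(ii)] The multigraded Hilbert series of $R$ is $F(\tau)/\prod_v(1-\tau_v)$. Each coefficient of $F$ is the alternating sum of the Betti numbers of $R$ in that multidegree.
\item[(iii)] Graded Betti numbers are unchanged when both $R$ and the polynomial ring are reduced modulo homogeneous linear forms that are regular on $R$. They are the dimensions of Koszul homology.
\end{enumerate}
Give $\tau_v$ the $i$th unit vector of $\mathbb Z^d$ as its degree when $v\in A_i$. Identifying the variables of each input means dividing by $\sum_i(\#A_i-1)$ homogeneous linear forms, and it turns $R$ into $\bar R=\mathbb R[\omega]/J$. By Step~1, $\bar R$ has Hilbert series $H(\omega)$, while $R$ has Hilbert series $H(\omega)/\prod_i(1-\omega_i)^{\#A_i-1}$. By (i), the forms are a regular sequence.

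By (ii) and (iii), the sum of $|a(B)|$ over the lattices with $(\#B_1,\ldots,\#B_d)=j$ is at most the total dimension of the Koszul complex of $\bar R$ in degree $j$. That dimension is
\[
\#\{(k,e)\in\Lambda\times\{0,1\}^d:\ k+e=j\}.
\]
Since every $j_i\ge1$, we must have $e_i=1$ whenever $k_i=0$. Summing over $j$ gives $\sum_B|a(B)|\le2^qN$. Weighting by $\prod_ij_i$ gives
\[
\sum_B|a(B)|\,\#B\le\sum_{k\in\Lambda}\prod_i\big(k_i+(k_i+1)\big)=M.\qed
\]

\section{Proof of Theorem~\ref{thm:split} and Proposition~\ref{prop:mono}}

Let $Z$ be a section of the design (\ref{eq:mono}) with at least two points. Let $i$ be the first input that is not constant on $Z$, and let $s$ be its lowest level on $Z$. For $x\in Z$, the point $x_{i\to s}$ lies in $D$. It satisfies the first $i$ constraints, because some point of $Z$ has the same first $i$ coordinates. It satisfies the later constraints, because the functions $g_k$ are nondecreasing. Thus $x_{i\to s}\in Z$, and $Z$ splits into two smaller sections. By induction, every nonempty section is splittable, including the design itself.

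Now consider one split of any splittable $Z$, and let $L$ be the unit triangular map in step~3 of Algorithm~\ref{alg:two}. For $x\in Z''$, the residual $Y(x)-\beta_{x^{(i)}}Y(x_{i\to s})$ is uncorrelated with every observation at level $s$. The residuals have the separable covariance with $K_i''$ in place of $K_i$. Hence $L\Sigma L^\T=\Sigma'\oplus\Sigma''$, where the blocks are the matrices of the two recursive calls. Steps 3--5 compute $L^\T(\Sigma'\oplus\Sigma'')^{-1}Lr=\Sigma^{-1}r$, so the algorithm is correct.

We also have $\log|\Sigma|=\log|\Sigma'|+\log|\Sigma''|$. By induction, this is a sum of functions that each depend on a single $K_i$. Theorem~\ref{thm:det} shows that $Z$ is ample, which also proves Proposition~\ref{prop:mono}.

Steps 3 and 5 each spend one multiply-add on the pair $\{x,x_{i\to s}\}$. The split separates this pair, so it is never used again. Thus $\#Z''$, summed over all splits, is at most $E$. Step~2 involves at most $\min(n,\#Z'')$ levels, so its total cost is $O(nE)$. The denominators in step~1 cost $O(dN)$. The bound on $E$ is from Theorem~\ref{thm:cost}. \qed

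\section{Proof of Theorem~\ref{thm:ineq}}

\subsection*{The inequality}

Rescaling each $K_i$ to have unit diagonal changes both sides of (\ref{eq:ineq}) equally. Take an input with at most three levels. Adding unused levels if necessary, let it have levels $1,2,3$ and matrix $K$. Let $K'$ be the Kronecker product of the other matrices, and let $\X_b=\{u:(u,b)\in\X\}$. We claim that
\begin{equation}\label{eq:step}
|\Sigma|\le\prod_{\ell}|S_\ell|\cdot\prod_{b=1}^3|K'[\X_b]|,
\end{equation}
where $\ell$ runs over the lines in the chosen direction. The last product is the value of $|\Sigma|$ with $K$ replaced by the identity. Applying (\ref{eq:step}) to $d-1$ inputs in turn therefore proves (\ref{eq:ineq}).

Classify the positions $u$ by the levels on their line. Let $I_b$ contain those with only level $b$, and let $W$ contain those with at least two levels. Let $W_b\subseteq W$ contain those that miss level $b$. Then $\X_b=(W\setminus W_b)\cup I_b$. Add the points of $\Delta=\bigcup_b(W_b\times\{b\})$ to $\X$, and call the resulting covariance matrix $\Sigma_+$. Jacobi's identity gives
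\[
|\Sigma|=|\Sigma_+|\cdot\big|\Sigma_+^{-1}[\Delta]\big|.
\]

For the first factor, condition on the lattice $W\times\{1,2,3\}$. The conditional covariance is separable. Applying Fischer's inequality to its three blocks $I_b\times\{b\}$ gives
\[
|\Sigma_+|\le|K|^{\#W}\prod_b|K'[W\cup I_b]|.
\]

For the second factor, Fischer's inequality gives the bound $\prod_b|\Sigma_+^{-1}[W_b\times\{b\}]|$. The $b$th matrix here is the inverse of the conditional covariance of the observations on $W_b\times\{b\}$, given the rest of $\X\cup\Delta$. Conditioning in addition on all positions at the other two levels can only decrease that covariance. The result is $|K|/|K_{-b}|$ times the Schur complement of $K'[\X_b]$ in $K'[W\cup I_b]$, where $K_{-b}$ omits level $b$. Hence
\[
\big|\Sigma_+^{-1}[\Delta]\big|\le\prod_b\left(\frac{|K_{-b}|}{|K|}\right)^{\#W_b}\frac{|K'[\X_b]|}{|K'[W\cup I_b]|}.
\]
Multiplying the two bounds gives (\ref{eq:step}).

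\subsection*{The counterexample}

Let the first input have levels $1,2,3,4$. Label the levels of the second input by the pairs $12,13,14,23,24$, and let $\X=\{(s,b):s\in b\}$. Take the positive definite matrix
\[
K_1=\begin{pmatrix}1&1/4&1/2&1/2\\1/4&1&1/2&1/2\\1/2&1/2&1&0\\1/2&1/2&0&1\end{pmatrix}.
\]
It is one of the Gaussian violations of Ingleton's inequality found by Shadbakht and Hassibi (2011). The five lines in direction one contribute $(15/16)(3/4)^4$ to $\prod_\ell|S_\ell|$.

Let $e_1,e_2,e_{34},e_{123},e_{124}$ be orthonormal. Let $K_2$ be the Gram matrix of the independent vectors
\begin{gather*}
v_{12}=e_{123}-e_{124}+\epsilon^3e_1,\qquad v_{13}=e_{123},\qquad v_{14}=e_{124},\\
v_{23}=e_{123}+\epsilon e_{34},\qquad v_{24}=e_{124}+\epsilon e_{34}+\epsilon^2e_2.
\end{gather*}
Let the columns of $Q_s$ be an orthonormal basis of $V_s=\operatorname{span}\{v_b:s\in b\}$. A change of basis within each line in direction two gives
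\[
\frac{|\Sigma|}{\prod_{\ell\text{ in direction }2}|S_\ell|}=\Big|\big(K_1(s,t)\,Q_s^\T Q_t\big)_{s,t=1}^4\Big|.
\]
The right side depends continuously on the four subspaces. As $\epsilon\to0$, each $V_s$ tends to the span of those $e_T$ whose label $T$ contains $s$. For $V_2$, this follows from $v_{12}-v_{23}+v_{24}=\epsilon^2e_2+\epsilon^3e_1$. The right side therefore tends to
\[
\prod_{T\in\{1,\,2,\,34,\,123,\,124\}}|K_1[T]|=(9/16)^2=(3/4)^4.
\]
Hence $|\Sigma|/\prod_\ell|S_\ell|\to16/15$, and (\ref{eq:ineq}) fails for small $\epsilon>0$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Almousa, A., Fl{\o}ystad, G., and Lohne, H. (2019), ``Polarizations of powers of graded maximal ideals,'' arXiv:1912.03898.

Chepoi, V. and Maat, M. (2026), ``Ample sets in Cartesian products,'' arXiv:2607.04014.

Griebel, M., Harbrecht, H., and Multerer, M. (2025), ``Kernel interpolation on generalized sparse grids,'' arXiv:2505.12282.

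Hegland, M., Garcke, J., and Challis, V. (2007), ``The combination technique and some generalisations,'' \emph{Linear Algebra and its Applications}, 420, 249--275.

Ho, B. S. (2026), ``The Ferrers bound for spanning trees in bipartite graphs,'' arXiv:2603.17997.

Hochst\"attler, W., Keip, S., and Knauer, K. (2022), ``The signed Varchenko determinant for complexes of oriented matroids,'' arXiv:2211.13986.

H{\o}jlund, M. G., Lykke-M{\o}ller, A. S., Moss, H., and Christiansen, O. (2026), ``Don't get your Kroneckers in a twist: Gaussian processes on high-dimensional incomplete grids,'' arXiv:2605.08036.

Holzm\"uller, D. and Pfl\"uger, D. (2021), ``Fast sparse grid operations using the unidirectional principle: A generalized and unified framework,'' in \emph{Sparse Grids and Applications -- Munich 2018}, Springer.

Lawrence, J. (1983), ``Lopsided sets and orthant-intersection by convex sets,'' \emph{Pacific Journal of Mathematics}, 104, 155--173.

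Miller, E. and Sturmfels, B. (2005), \emph{Combinatorial Commutative Algebra}, Springer.

Moradi, S. and Khosh-Ahang, F. (2016), ``On vertex decomposable simplicial complexes and their Alexander duals,'' \emph{Mathematica Scandinavica}, 118, 43--56.

O'Hagan, A. (1998), ``A Markov property for covariance structures,'' Statistics Research Report 98-13, University of Nottingham.

Plumlee, M. (2014), ``Fast prediction of deterministic functions using sparse grid experimental designs,'' \emph{Journal of the American Statistical Association}, 109, 1581--1591.

Plumlee, M., Erickson, C. B., Ankenman, B. E., and Lawrence, E. (2021), ``Composite grid designs for adaptive computer experiments with fast inference,'' \emph{Biometrika}, 108, 749--755.

Sacks, J., Welch, W. J., Mitchell, T. J., and Wynn, H. P. (1989), ``Design and analysis of computer experiments,'' \emph{Statistical Science}, 4, 409--423.

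Shadbakht, S. and Hassibi, B. (2011), ``On the entropy region of Gaussian random variables,'' arXiv:1112.0061.

Smolyak, S. A. (1963), ``Quadrature and interpolation formulas for tensor products of certain classes of functions,'' \emph{Soviet Mathematics Doklady}, 4, 240--243.

Stanley, R. P. (1978), ``Hilbert functions of graded algebras,'' \emph{Advances in Mathematics}, 28, 57--83.

Varchenko, A. (1993), ``Bilinear form of real configuration of hyperplanes,'' \emph{Advances in Mathematics}, 97, 110--144.

Wasilkowski, G. W. and Wo\'zniakowski, H. (1995), ``Explicit cost bounds of algorithms for multivariate tensor product problems,'' \emph{Journal of Complexity}, 11, 1--56.
\par}
\end{document}
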